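\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ft}{\mathfrak t}
\newcommand{\vel}{\mathsf v}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}

\title[Semilinear stochastic Cauchy problems on $\R^n$]{Random-field solutions of semilinear stochastic Cauchy problems for hyperbolic operators with variable coefficients on $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
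\keywords{Stochastic wave equation, random-field solution, variable coefficients, Fourier integral operator, multi-product}
\subjclass[2020]{Primary: 60H15; Secondary: 35L71, 35S30, 60G17}

\begin{document}

\begin{abstract}
We show that semilinear stochastic wave equations with $x$-dependent principal part have H\"older continuous random-field solutions, up to a positive stopping time, in every dimension $n\ge3$. The nonlinearities are smooth. The noise is white in time, with spatial covariance of Riesz type $|x|^{-\beta}$. For additive noise we cover the whole range $\beta<2$ allowed by Dalang's condition. For multiplicative noise we cover $\beta<7/4$, independently of the dimension. The main tool is a deterministic estimate for multi-products of Fourier integral operators arranged along an arbitrary graph. It replaces the positivity and the translation invariance of the fundamental solution.
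\end{abstract}

\maketitle

\section{Introduction}

We consider the stochastic Cauchy problem
\begin{equation}\label{cp}
\begin{cases}
Lu=\gamma(t,x,u)+\sigma(t,x,u)\dot\Xi, & t\in(0,T],\ x\in\R^n,\\
u(0)=g_0,\quad \partial_tu(0)=g_1,
\end{cases}
\end{equation}
where $n\ge3$ and
\begin{equation}\label{L}
L=\partial_t^2-\sum_{j,k=1}^na_{jk}(x)\partial_{x_j}\partial_{x_k}+b_0(t,x)\partial_t+\sum_{j=1}^nb_j(t,x)\partial_{x_j}+c(t,x).
\end{equation}
The coefficients are real, smooth and bounded with all their derivatives, and the matrix $(a_{jk})$ is symmetric and uniformly positive definite. The Gaussian noise $\Xi$ is white in time and homogeneous in space. Its spectral measure has an even density $\mathfrak m\ge0$ such that, for some $\beta\in(0,2)$ and all multi-indices $\alpha$,
\begin{equation}\label{noise}
|\partial^\alpha\mathfrak m(\xi)|\le C_\alpha|\xi|^{\beta-n-|\alpha|},\qquad\xi\neq0.
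\end{equation}
The model is the Riesz covariance $|x|^{-\beta}$. For it, $\beta<2$ is Dalang's condition, which is necessary and sufficient for the linear wave equation to have a \emph{random-field solution}, that is, a solution defined as a random variable at every point $(t,x)$.

For the d'Alembertian and Lipschitz nonlinearities, random-field solutions were constructed by Dalang \cite{Da} when $n\le3$, using the positivity of the fundamental solution. Their H\"older continuity for $n=3$ is studied in \cite{DS}. Conus and Dalang \cite{CD} obtained square integrable solutions in all dimensions, using spatial stationarity, and proved H\"older continuity in the affine case.

For variable coefficients, Ascanelli and S\"u\ss\ \cite{AS} constructed random-field solutions by means of Fourier integral operators. Abdeljawad, Ascanelli and Coriasco \cite{AAC} extended the construction to weakly hyperbolic operators with involutive roots and polynomially bounded coefficients. In both papers $\gamma$ and $\sigma$ do not depend on $u$. As explained at the end of \cite[Section 2]{AS}, the semilinear case is left out because neither positivity nor stationarity is available. The known results for that case give \emph{function-valued solutions} \cite{Pe,ACS}. For Riesz noise these have less than one derivative in $L^2$, which does not allow evaluation at a point.

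There is a concrete obstacle. The fundamental solution loses $(n-3)/2$ derivatives in $L^\infty$, because waves can focus. In flat space a product of plane waves is a plane wave, which does not focus. With variable coefficients, a product of high frequency waves can have a phase with small gradient and large Hessian, and then it focuses in an arbitrarily short time. This is the \emph{hidden focusing} of Joly, M\'etivier and Rauch \cite{JMR}. We show that, whenever it can occur, the averaging over the frequencies of the noise is dispersive, and nearly cancels it. Our results are the following:
\begin{itemize}
\item in Theorem \ref{thm:phase} we prove that a single quantity controls both the focusing and the dispersion of the phase generated by a tree of interacting waves;
\item in Theorem \ref{thm:graph} we estimate multi-products of Fourier integral operators along an arbitrary graph, uniformly in the frequencies of the factors;
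\item in Theorem \ref{thm:main} we prove that, for smooth $\gamma$, $\sigma$ and data, \eqref{cp} has a H\"older continuous random-field solution up to a positive stopping time. This holds for all $\beta<2$ if $\sigma$ does not depend on $u$, and for $\beta<7/4$ in general.
\end{itemize}
We reach every H\"older exponent below $1-\beta/2$ if the noise is additive or $\beta\le3/2$. This threshold is optimal already for the linear wave equation \cite{CD,DS}. We do not settle the range $7/4\le\beta<2$ for multiplicative noise, and we claim nothing for large times or for merely Lipschitz nonlinearities.

Several tools are borrowed. Power counting along a maximal spanning tree is standard in quantum field theory \cite{Ri}. Tree expansions of random waves in flat space are developed in \cite{DH,DNY}, and bounds on the resulting diagrams through the rank of a quadratic phase appear in \cite{DK}. The alternative used in Section \ref{sec:graph} was suggested by the bounds on graph sums of matrices in \cite{MS,GJKP}. Lemma \ref{lem:ode} is a quantitative version of the fact that tree-like paths have trivial development, cf.\ \cite{HL}. In Section \ref{sec:stoch} we use Meyer's telescoping sum \cite{Me}, and we choose a layer of a tree as in Baker's method \cite{Ba}.

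The plan is the following. Section \ref{sec:fio} collects the facts we need on Fourier integral operators. Sections \ref{sec:phase} and \ref{sec:graph} are deterministic and contain our first two main theorems. Section \ref{sec:stoch} treats the problem \eqref{cp}.

\section{Fourier integral operators and oscillating functions}\label{sec:fio}

We write $A\lesssim B$ for $A\le CB$, and $\jb\xi=(1+|\xi|^2)^{1/2}$. The class $S^m$ consists of the H\"ormander symbols of order $m$, with estimates uniform in $x\in\R^n$. The time $T\le1$ will be decreased finitely many times.

\subsection{The fundamental solution}
Put $H(x,\xi)=(\sum a_{jk}(x)\xi_j\xi_k)^{1/2}$. Let $\mathsf H$ be the Weyl quantization of a real symbol in $S^1$ which is even in $\xi$ and equals $H$ for $|\xi|\ge1$. The unitary operator $U(t)=e^{it\mathsf H}$ coincides with its transpose. Let $E(t,s)g$ be the value at time $t$ of the solution of $Lv=0$, $v(s)=0$, $\partial_tv(s)=g$. The next statements are classical, see \cite[Chapter 10]{Ku}.

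\begin{proposition}\label{prop:fio}
For $T$ small and $|t|\le T$, the following properties hold, uniformly for $Q$ in bounded sets.
\begin{enumerate}
\item $U(t)$ is bounded on each weighted Sobolev space $\jb x^{-k}H^{k'}$.
\item If $Q\in\Op(S^m)$, then $U(-t)QU(t)\in\Op(S^m)$. Moreover, $U(t)Q$ is a Fourier integral operator with symbol in $S^m$, whose phase solves the eikonal equation of $\mathsf H$ with datum $x\cdot\xi$.
\item $E(t,s)=\sum_\pm U(\pm(t-s))Q_\pm(t,s)$, where $Q_\pm(t,s)\in\Op(S^{-1})$ depend smoothly on $0\le s\le t\le T$.
\end{enumerate}
\end{proposition}

\begin{definition}
A \emph{propagator} of frequency $N\in\{2,4,8,\dots\}$ and length $t\in[-T,T]$ is an operator
\[
A=\psi'(D/N)\,U(t)\,Q\,\psi''(D/N),
\]
where $Q\in\Op(S^0)$ and $\psi',\psi''$ are smooth and supported in $\{1/8\le|\xi|\le8\}$. It is understood that $Q,\psi',\psi''$ vary in bounded sets.
\end{definition}

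By Proposition \ref{prop:fio}(2), the transpose of $A$ is a propagator with the same frequency and length.

Take an even dyadic partition of unity $1=\psi_1(\xi)+\sum_{N\ge2}\psi(\xi/N)$, with $\psi$ supported in $\{1/2\le|\xi|\le2\}$. Let $\tilde\psi$ be smooth, even, supported in $\{1/8\le|\xi|\le8\}$ and equal to $1$ on $\{1/4\le|\xi|\le4\}$. Set
\begin{equation}\label{EN}
E_N=\psi(D/N)E\tilde\psi(D/N)\quad(N\ge2),\qquad E_1=E-\sum_{N\ge2}E_N.
\end{equation}
Then $E_N(s,s)=0$ for all $N$. For $N\ge2$, each of $NE_N(t,s)$ and $\partial_tE_N(t,s)$ is a sum of two propagators of frequency $N$. For $T$ small, Egorov's theorem shows that $E_1$ and $\partial_tE_1$ map $H^{-k}$ to $H^k$ for every $k$.

\subsection{Oscillating functions}
Our functions will depend on $x\in\R^n$ and on a parameter $\omega$ in a bounded subset of a Euclidean space. \emph{We write $f=O(B)$ if $f$ and each of its derivatives in $(x,\omega)$ are bounded by a constant times $B$.} The constants never depend on frequencies, on lengths, or on $T$.

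\begin{lemma}\label{lem:wkb}
Let $\Phi=x\cdot p(\omega)+\Psi(x,\omega)$ be real, with $p,\Psi=O(N)$ and $|\nabla_x\Phi|\ge N/32$. For $T$ small and $|t|\le T$, the problem
\[
\partial_t\Phi^t=H(x,\nabla_x\Phi^t),\qquad\Phi^0=\Phi,
\]
has a solution $\Phi^t=\Phi+O(TN)$. Let $A$ be a propagator of frequency $N$ and length $t$.
\begin{enumerate}
\item If $\jb x^kb=O(1)$ for all $k$, then $A(e^{i\Phi}b)=e^{i\Phi^t}b'$, with $\jb x^kb'=O(1)$ for all $k$.
\item If $\Psi=0$, then $A(e^{i\Phi})=e^{i\Phi^t}b'$, with $b'=O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The method of characteristics, applied to $\Phi/N$, gives $\Phi^t$. Part (2) follows from Proposition \ref{prop:fio}(2). Operators in $\Op(S^0)$ preserve the class of functions $e^{i\Phi}b$ in (1). So it is enough to treat $U(t)$, and we may assume that $N$ is large.

Solve the first $K$ transport equations of geometric optics. By Duhamel's formula and Proposition \ref{prop:fio}(1), for $K$ large the error is bounded by any prescribed power of $1/N$. This holds in any prescribed weighted Sobolev norm and for any prescribed number of $\omega$-derivatives. Each derivative of $e^{-i\Phi^t}$ costs at most $CN\jb x$, so the error can be included in $b'$.
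\end{proof}

Since $H$ is homogeneous of degree one, the phase is constant along characteristics:
\begin{equation}\label{char}
\Phi^t(x)=\Phi(y),\qquad(y,\nabla\Phi(y))=\mathrm{Fl}_t\big(x,\nabla\Phi^t(x)\big).
\end{equation}
Here $\mathrm{Fl}_t$ is the Hamiltonian flow of $H$, that is, the unit speed geodesic flow of the metric $(a_{jk})^{-1}$. The covector is parallel along each geodesic.

We shall also use two standard bounds \cite[Chapter VIII]{St}. Let $I\gtrsim1$, let $\phi(\omega)=O(I)$ be real, and let $b(\omega)=O(1)$ have compact support. If the Hessian of $\phi$ has at least $d$ singular values $\gtrsim I$ at each point, then
\begin{equation}\label{statph}
\Big|\int e^{i\phi}b\,d\omega\Big|\lesssim I^{-d/2}.
\end{equation}
To see this, localize and apply stationary phase along $d$ eigenvectors. If instead $|\nabla\phi|\gtrsim I$ at each point, \eqref{statph} holds for every $d$.

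\section{Phase functions associated with trees}\label{sec:phase}

In this section we study the phase obtained by alternately multiplying and propagating plane waves. Constants may depend on the number of edges and of sources of the tree.

\subsection{Trees with sources}
Consider a finite tree, with its root on top. Each edge $f$ has a lower vertex $v(f)$, a length $t_f\in[-T,T]$ and a frequency $N_f$. A \emph{source} is a momentum $k_i\in\R^n$ placed at a vertex. We fix $M\ge1$ and allow two kinds of sources.
\begin{itemize}
\item A \emph{pair} $j$ consists of two sources $j^\pm$, at distinct vertices, with momenta $\pm k_j$. It has a frequency $N_j>M$, and $1/9\le|k_j|/N_j\le9$. Let $P_j$ be the set of edges on the path from $j^-$ to $j^+$. We require that $N_f\ge N_j$ for $f\in P_j$.
\item All other sources have momenta $k_i=O(M)$, independent of $x$ and of the $k_j$.
\end{itemize}
The parameter $\omega$ consists of the vectors $k_j/N_j$ and of the parameters on which the other sources depend. Starting from the leaves, define
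\[
\Phi_w(x)=\sum_{i\text{ at }w}k_i\cdot x+\sum_{f\text{ descending from }w}\Phi_{v(f)}^{t_f}(x).
\]
Let $p_f$ be the sum of the momenta of the sources below $f$.

\begin{definition}
The edge $f$ is \emph{regular} if, on the whole parameter set,
\begin{equation}\label{reg}
\begin{gathered}
p_f=O(N_f),\qquad\Phi_{v(f)}-x\cdot p_f=O(N_f),\\
N_f/17\le|p_f|\le17N_f,\qquad|\nabla_x\Phi_{v(f)}-p_f|\le N_f/100.
\end{gathered}
\end{equation}
\end{definition}

By Lemma \ref{lem:wkb}, the recursion can be continued through regular edges. For $f\in\bigcup_jP_j$ put
\[
\nu_f=\max\{N_j:f\in P_j\},\qquad q_f(k)=\sum_j\varepsilon_{fj}k_j.
\]
Here $\varepsilon_{fj}=\pm1$ if $j^\pm$ is below $f$ and $j^\mp$ is not, and $\varepsilon_{fj}=0$ if $f\notin P_j$. The sign $\varepsilon_{fj}\varepsilon_{fl}$ is constant for $f\in P_j\cap P_l$. For a set $\pi$ of such edges let $s(\pi)=\sum_{f\in\pi}t_f/\nu_f$. The basic quantity is
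\begin{equation}\label{I}
I=\max_{j,l}N_jN_l\,|s(P_j\cap P_l)|,
\end{equation}
where $j=l$ is allowed, and $I=0$ if there are no pairs.

Let $\tilde H=\varrho(H)$, where $\varrho$ is smooth and convex, $\varrho(r)=c_1+c_2r^2$ near $0$ with $c_2>0$, and $\tilde H=H$ for $|\xi|\ge1/32$. For $\xi$ in a bounded set, $\partial_\xi^2\tilde H$ has at least $n-1$ eigenvalues $\gtrsim1$. The function $\vel=\nabla_\xi\tilde H$ is odd in $\xi$. We define the \emph{flat phase}
\[
\Phi_\flat(x,k)=\sum_ft_f\nu_f\tilde H(x,q_f/\nu_f),
\qquad
G_j:=\nabla_{k_j}\Phi_\flat=\sum_{f\in P_j}t_f\,\vel(x,\varepsilon_{fj}q_f/\nu_f).
\]

\subsection{Three auxiliary lemmas}
For a set $J$ of pairs we write $P_J=\bigcap_{l\in J}P_l$. For $J=\emptyset$ this is the set of all edges.

\begin{lemma}\label{lem:helly}
Let $l_1,\dots,l_m$, $m\ge2$, be a list of pairs, possibly with repetitions, such that $\pi=\bigcap_iP_{l_i}\ne\emptyset$. Then $\pi=P_a\cap P_b$ for two entries $a,b$ in different positions of the list. For every $N>0$,
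\begin{equation}\label{helly}
N_aN_b\ge N^2\prod_{i=1}^m\min(1,N_{l_i}/N).
\end{equation}
\end{lemma}

\begin{proof}
The sets $P_{l_1}\cap P_{l_i}$, $i\ge2$, are intervals of $P_{l_1}$. Choose $a$ whose interval has the same left end as $\pi$, and $b$ whose interval has the same right end. If one of these intervals equals $\pi$, we are done. Otherwise, the next edge of $P_{l_1}$ to the left of $\pi$ lies in $P_b\setminus P_a$, and the next edge to the right lies in $P_a\setminus P_b$. Since $P_a\cap P_b$ is a path, it equals $\pi$. The inequality \eqref{helly} is immediate.
\end{proof}

\begin{lemma}\label{lem:hess}
At every point, the Hessian of $\Phi_\flat$ in the variables $k_j/N_j$ has at least $n-1$ singular values $\gtrsim I$.
\end{lemma}

\begin{proof}
Assume $I>0$. For a small constant $c_0$, choose $j,l$ maximizing $c_0^{\#(P_j\cap P_l)}N_jN_l|s(P_j\cap P_l)|$. Put $\pi=P_j\cap P_l$, $I'=N_jN_l|s(\pi)|$ and $N=\max(N_j,N_l)$. Then $I'\gtrsim I$, with a constant depending on $c_0$, and
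\begin{equation}\label{sub}
N_aN_b|s(P_a\cap P_b)|\le c_0I'\qquad\text{if }P_a\cap P_b\subsetneq\pi.
\end{equation}
Let $J$ be a set of pairs, different from $j$ and $l$, whose paths meet $\pi$. Let $q_J$ be the sum of the $k_m$, $m\in J\cup\{j,l\}$, taken with the signs $\varepsilon_{fj}\varepsilon_{fm}$. Let $\nu_J$ be the largest of their frequencies, and set
\[
h_J=\partial_\xi^2\tilde H(x,q_J/\nu_J),\qquad\hat h_J=\sum_{J'\subset J}(-1)^{\#(J\setminus J')}h_{J'}.
\]
Inserting a pair $m$ with $N_m\le N$ does not change $\nu_{J'}\ge N$. The mean value theorem for mixed differences therefore gives $|\hat h_J|\lesssim\prod_{m\in J}\min(1,N_m/N)$. By M\"obius inversion,
\[
N_jN_l\,\partial_{k_j}\partial_{k_l}\Phi_\flat=\pm N_jN_l\sum_Js(\pi\cap P_J)\,\hat h_J.
\]
The terms with $\pi\subset P_J$ add up to $\pm N_jN_ls(\pi)h_{J_0}$, where $J_0$ is the largest such set. This matrix has $n-1$ singular values $\gtrsim I'$. Each remaining term is $\lesssim c_0I'$, by \eqref{sub} and Lemma \ref{lem:helly} for the list $(j,l,J)$. For $c_0$ small this block has $n-1$ singular values $\gtrsim I'$, and then so does the full Hessian.
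\end{proof}

The next lemma shows that $I$ also controls compositions of non-commuting flows along $P_j$.

\begin{lemma}\label{lem:ode}
Let $V=(V_1,\dots,V_n)$ be vector fields on $\R^d_z$, depending also on $x$, and bounded with all their derivatives. Fix a pair $j$. Let $\mathcal D$ be the composition of the time-$t_f$ flows of $\vel(x,\varepsilon_{fj}q_f/\nu_f)\cdot V$, $f\in P_j$, taken in order from $j^-$ to $j^+$. If $|t_f|\le1$ for all $f$ and $|k_l|\le10N_l$ for all $l$, then
\[
\mathcal D(z)-z=O(I/N_j),
\]
derivatives in $z$ included.
\end{lemma}

\begin{proof}
List the pairs as $m_1,m_2,\dots$ by decreasing frequency, with $j=m_r$. The sets
\[
B_i=(P_j\cap P_{m_i})\setminus(P_{m_1}\cup\dots\cup P_{m_{i-1}}),\qquad i\le r,
\]
form a partition of $P_j$. Once $B_1,\dots,B_{i-1}$ are deleted, the edges of $B_i$ are consecutive. Deleting the blocks one at a time, we see that it suffices to prove $\mathcal B-\mathrm{id}=O(I/N_j)$ for the composition $\mathcal B$ along a single block $B_i$.

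On $B_i$ we have $\nu_f=N:=N_{m_i}$. Let $J$ run over the sets of pairs different from $j,m_1,\dots,m_i$. All these pairs have frequency at most $N$. Put $t_J=\sum_{f\in B_i\cap P_J}t_f$. By inclusion and exclusion, $t_J/N$ is a signed sum of the numbers $s(P_j\cap P_{m_i}\cap P_J\cap P_{J'})$, with $J'\subset\{m_1,\dots,m_{i-1}\}$. Hence \eqref{I} and Lemma \ref{lem:helly} give
\begin{equation}\label{tJ}
|t_J|\prod_{l\in J}\frac{N_l}N\lesssim\frac I{N_j}.
\end{equation}

Let $\mathcal B_J$ be obtained from $\mathcal B$ by setting $k_l=0$ for $l\notin J\cup\{j,m_i\}$. We regard it as a smooth function of the lengths $t=(t_f)_{f\in B_i}$. Let $Z_J$ be the linear subspace where $t_{J'}=0$ for all $J'\subset J$. We claim that $\mathcal B_J=\mathrm{id}$ on $Z_J$.

Choose a minimal nonempty set of the form $B_i\cap P_{J'}$, $J'\subset J$. It is an interval, and each $P_l$, $l\in J$, either contains it or misses it. All its edges thus carry the same vector field, and their lengths add up to zero, so their flows cancel. Deleting this interval preserves the equations of $Z_J$. The claim follows by repeating the step.

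Now write
\[
\mathcal B-\mathrm{id}=\sum_J\hat{\mathcal B}_J,\qquad
\hat{\mathcal B}_J=\sum_{J'\subset J}(-1)^{\#(J\setminus J')}(\mathcal B_{J'}-\mathrm{id}).
\]
The map $\hat{\mathcal B}_J$ has bounded derivatives in $t$, $x$, $z$ and the $k_l/N$. It vanishes if $k_l=0$ for some $l\in J$, and it vanishes if $t\in Z_J$. By Taylor's formula,
\[
\hat{\mathcal B}_J=O\Big(\operatorname{dist}(t,Z_J)\prod_{l\in J}\frac{N_l}N\Big).
\]
This includes derivatives, since a derivative in $k_l/N_l$ produces a factor $N_l/N$. Finally $\operatorname{dist}(t,Z_J)\lesssim\max_{J'\subset J}|t_{J'}|$, and \eqref{tJ} concludes the proof.
\end{proof}

\subsection{Comparison with the flat phase}
We come to the first main theorem. Its point is that the bounds involve the high frequencies only through $I$.

\begin{theorem}\label{thm:phase}
Assume that all edges are regular. Let $\Phi$ be the phase at the root and $p$ the sum of all the momenta. If $T$ is small, then
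\[
\Phi=x\cdot p+\Phi_\flat+O\big(T(I+M)\big),\qquad\Phi_\flat=O(I+TM).
\]
\end{theorem}

\begin{proof}
\emph{Step 1: a tree of geodesics.} Place the root at $x$ and apply \eqref{char} along each edge, going downwards. This gives a point $X_v$ for each vertex and a geodesic for each edge. Writing $X_i$ for the position of the source $i$, we have
\begin{equation}\label{action}
\Phi=\sum_ik_i\cdot X_i.
\end{equation}
Let $R_v$ be the parallel transport of covectors from $x$ to $X_v$ along these geodesics. Put $\kappa_i=R_i^{-1}k_i$, and let $\kappa_f$ be the sum of the $\kappa_i$ below $f$. By induction from the leaves, $\nabla\Phi_{v(f)}(X_{v(f)})=R_{v(f)}\kappa_f$. From \eqref{reg} we obtain
\[
X_v-x=O(T),\quad R_v-\Id=O(T),\quad\kappa_f=O(N_f),\quad|\kappa_f|\ge N_f/32.
\]
Parallel transport preserves $H$. Therefore, along the edge $f$, the couple $(X,R)$ solves for a time $t_f$ the system
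\begin{equation}\label{dev}
\dot X={}^tR^{-1}\vel_f,\qquad\dot R=\mathcal C(X,\dot X)R,\qquad\vel_f=\nabla_\xi H(x,\kappa_f).
\end{equation}
The matrix $\mathcal C$ is given by the Christoffel symbols, and the right-hand sides are linear in $\vel_f$.

\emph{Step 2: the defects.} Put $\kappa=(\kappa_{j^+})_j$ and
\[
\rho_j=\kappa_{j^+}+\kappa_{j^-}=(R_{j^+}^{-1}-R_{j^-}^{-1})k_j.
\]
Let $f\in P_j$. Since $\nu_f>M$, we have $\nu_f\le N_f\lesssim|p_f|\lesssim\nu_f$. Hence $\kappa_f/\nu_f=O(1)$ and $\vel_f=\vel(x,\kappa_f/\nu_f)$. The difference $\kappa_f-q_f(\kappa)$ is a sum of some of the $\rho_l$ and of a term $O(M)$. The mean value formula gives
\begin{equation}\label{vel}
\vel_f=\vel\big(x,q_f(\kappa)/\nu_f\big)+\frac1{N_j}\Big(O(M)+\sum_lO(1)\rho_l\Big).
\end{equation}

\emph{Step 3: closing the paths.} Run \eqref{dev} along $P_j$, starting from $(X_{j^-},R_{j^-})$ and keeping only the first term of \eqref{vel}. The velocity $\vel$ on the edge $f$ is then $\vel(x,\varepsilon_{fj}q_f(\kappa)/\nu_f)$. Add a variable $y$, with $\dot y=\vel$ and initial value $X_{j^-}$. Its total increment is $G_j(x,\kappa)$. Set
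\[
X=x+TY,\qquad R=\Id+TS,\qquad X-y=T^2Z,
\]
and divide all lengths by $T$. The system becomes
\[
\dot Y={}^tR^{-1}\vel,\qquad\dot S=\mathcal C(X,{}^tR^{-1}\vel)R,\qquad\dot Z=T^{-1}({}^tR^{-1}-\Id)\vel.
\]
Its trajectories stay in a bounded set, on which the vector fields are smooth uniformly in $T$. After a cut-off, Lemma \ref{lem:ode} shows that the increments of $Y$, $S$ and $Z$ are $O(I/(TN_j))$. The same lemma, for constant vector fields, gives $G_j=O(I/N_j)$.

Restoring the second term of \eqref{vel} changes the end point by $O(T)$ times that term. Thus
\begin{align*}
N_j(R_{j^+}-R_{j^-})&=O(I+TM)+\sum_lO(T)\rho_l,\\
N_j\big(X_{j^+}-X_{j^-}-G_j(x,\kappa)\big)&=O(T(I+M))+\sum_lO(T)\rho_l.
\end{align*}
The first line gives $(\Id+O(T))\rho=O(I+TM)$, and so $\rho=O(I+TM)$. Since $\kappa_{l^+}-k_l=O(TN_l)$, we also have $G_j(x,\kappa)-G_j(x,k)=O(TI/N_j)$. Inserting the second line in \eqref{action}, we find
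\[
\Phi=x\cdot p+\sum_jk_j\cdot G_j(x,k)+O(T(I+M)),\qquad\sum_jk_j\cdot G_j=O(I).
\]

By Euler's identity, $\sum_jk_j\cdot G_j$ and $\Phi_\flat$ differ only through edges on which $|q_f|<\nu_f/32$ somewhere. For such edges $\nu_f\lesssim M$, because $|q_f|\ge\nu_f/17-CM$. The difference is therefore $O(TM)$.
\end{proof}

\section{Multi-products of Fourier integral operators along a graph}\label{sec:graph}

Let $\cG$ be a finite connected graph with a root $o$ and at least one edge. Multiple edges are allowed, but each edge has two distinct ends. To an edge $e$ with ends $v,w$ we attach the kernel $A_e(x_v,x_w)$ of a propagator of frequency $N_e$ and length $t_e$. Fix $\chi\in C_0^\infty(\R^n)$. For $\eta_v\in\R^n$, define the multi-product
\begin{equation}\label{amp}
\cA(x_o)=\int\prod_eA_e(x_v,x_w)\prod_{v\ne o}\chi(x_v)e^{i\eta_v\cdot x_v}\,dx_v.
\end{equation}

For $\lambda\in\{2,4,\dots\}$, let $\cG_\lambda$ be the subgraph formed by all the vertices and by the edges with $N_e\ge\lambda$. Let $\ell_\lambda$ be its number of independent cycles. A \emph{theta graph} consists of two vertices joined by three internally disjoint paths. Let $\Theta_\lambda$ be the largest number of vertex-disjoint theta graphs in $\cG_\lambda$. Each of them has two independent cycles, so $2\Theta_\lambda\le\ell_\lambda$.

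Our second main theorem is the following.

\begin{theorem}\label{thm:graph}
There are $T>0$ and $C$, independent of the frequencies, of the lengths $t_e\in[-T,T]$ and of the $\eta_v$, such that
\[
\|\cA\|_{L^2}+\|\cA\|_{L^\infty}\le C\prod_{v\ne o}\jb{\eta_v}^{n/2}\prod_\lambda2^{\,n\ell_\lambda+\Theta_\lambda/2}.
\]
\end{theorem}

The factor $\prod_\lambda2^{n\ell_\lambda}$ is the volume of the loop momenta. It is the bound that conservation of momentum gives for constant coefficients.

\begin{proof}
We use a small constant $\delta$. It is chosen first, and then $T\ll\delta$.

\emph{Step 1: reduction to a tree.} Choose a spanning tree by adding edges in order of decreasing frequency, skipping those which would close a cycle. Call the skipped edges \emph{chords}. Exactly $\ell_\lambda$ chords have frequency at least $\lambda$. The frequency of a chord is at most that of each tree edge on the path joining its ends. For a chord $j$ with ends $v,w$, write
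\[
A_j(x_v,x_w)=(2\pi)^{-n}\int(A_je^{ik_j\cdot})(x_v)\,e^{-ik_j\cdot x_w}\,dk_j.
\]
This replaces the chord by a source $-k_j$ at $w$ and by a new edge hanging from $v$, with a source $k_j$ at its lower end. The new edge carries $A_j$, and no cut-off is placed at its lower end.

By smooth partitions of unity we may restrict each $k_j/N_j$ to a ball of radius $\delta$ in $\{1/9\le|\xi|\le9\}$. The new edges are then regular, and Lemma \ref{lem:wkb}(2) applies to them. We extract the factor $\prod_jN_j^n=\prod_\lambda2^{n\ell_\lambda}$. It remains to bound an average over the $k_j/N_j$, with a product of smooth compactly supported weights.

\emph{Step 2: inputs.} An \emph{input} of size $M'$ and cost $c$ is a factor $F(x)=\int e^{ix\cdot\eta}\mu(d\eta)$, placed at a vertex, with the following properties:
\begin{itemize}
\item $\mu$ has total variation at most $c$, and is carried by a fixed ball of radius $\delta M'$ in $\{|\eta|\le9M'\}$;
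\item $\|F\|_{L^2(\operatorname{supp}\chi)}\le c\,(M')^{-n/2}$;
\item $F$ may depend measurably on the $k_j$ with $N_j\le M'$, but not on the other $k_j$.
\end{itemize}
The factor $e^{i\eta_v\cdot x}$ is an input of size $\jb{\eta_v}$ and cost $\lesssim\jb{\eta_v}^{n/2}$. To \emph{expand} an input means to replace it by a source $\eta$, with parameter $\eta/M'$, and to integrate against $\mu$ afterwards.

We treat the edges of the spanning tree from the leaves upwards. Each one is either \emph{kept} or \emph{cut}. Kept edges will be regular once the inputs below them are expanded.

Let $e$ be the current edge, $v$ its lower vertex and $M=N_e$. Let $m(x)$ be the product of all the factors at $v$, including the outputs of the edges descending from $v$. Let $c$ be the product of the costs of the inputs now present below $e$.

To cut $e$, we average $A_em$ over all the remaining $k_j$ whose two sources were originally below $e$. The result $F$ depends only on the chords whose path contains $e$, and these have $N_j\le M$. We delete $e$ and everything below it, and place $F$ at the upper end of $e$. Splitting the support of $\hat F$ and using the Cauchy--Schwarz inequality, we see that
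\begin{equation}\label{cost}
F\text{ is a sum of boundedly many inputs of size }M\text{ and cost }\lesssim M^{n/2}\sup_k\|F\|_{L^2}.
\end{equation}
We continue with each of these inputs separately.

\emph{Step 3: the alternative.} We distinguish three cases.

(a) \emph{Some input below $e$ has size $M'>M$.} Follow the path from this input to $v$. The propagators on it are bounded on $L^2$. By Lemma \ref{lem:wkb}, every other factor met on the way is bounded in $L^\infty$ by a constant times the product of its own costs. Thus $\|m\|_{L^2}\lesssim c(M')^{-n/2}$. We cut $e$, and by \eqref{cost} the new cost is $\lesssim c$.

Suppose that (a) does not hold. If a chord has lost a source and is not yet averaged, its path contains the cut edge of an input which is still present. Its frequency is then at most the size of that input. Hence the remaining chords below $e$ with $N_j>M$ have both their sources in the current subtree, and no input there depends on them.

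Take these chords as the pairs of Section \ref{sec:phase}, and expand all inputs below $e$. All other sources have momenta $O(M)$. By Lemma \ref{lem:wkb}, $m$ is a superposition, of total mass at most $c$, of functions $e^{i\Phi}b$, with $b=O(1)$ supported in $\operatorname{supp}\chi$. Theorem \ref{thm:phase} applies to $\Phi$, with constants independent of $\delta$.

(b) \emph{$I\ge\delta M$.} Since $T\ll\delta$, the error in Theorem \ref{thm:phase} is a small multiple of $I$, and $x\cdot p$ does not depend on the pairs. Lemma \ref{lem:hess} and \eqref{statph} bound the average of $e^{i\Phi}b$ over the pairs by $CM^{-(n-1)/2}$, uniformly in $x$ and in the other parameters. We cut $e$, with new cost $\lesssim cM^{1/2}$.

The factor $M^{1/2}$ is needed only if two of the paths $P_j$ share an edge. Indeed, otherwise
\[
\Phi_\flat=\sum_jN_j^2s(P_j)H(x,k_j/N_j),
\]
whose gradient in the $k_j/N_j$ is $\gtrsim I$. Then \eqref{statph} holds with $d=n$, and the new cost is $\lesssim c$.

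If $P_j$ and $P_l$, $j\ne l$, do share an edge, the cycles of the chords $j$ and $l$ form a theta graph. Its edges have frequency greater than $M$, and its vertices are deleted by this cut. So the theta graphs arising from different cuts are vertex-disjoint. Consequently, the factor $M^{1/2}$ occurs for at most $\Theta_\lambda$ cuts with $M\ge\lambda$.

(c) \emph{$I<\delta M$.} By Theorem \ref{thm:phase}, $\Phi-x\cdot p=O((\delta+T)M)$. In particular $|\nabla_x\Phi-p|\le M/100$. The vector $p=O(M)$ varies in a set of diameter $\lesssim\delta M$. If $M/17\le|p|\le17M$ throughout, then $e$ is regular, and we keep it.

Otherwise $|p|\notin[M/16,16M]$ throughout. Then $|\nabla_x\Phi-\xi|\gtrsim M$ for $M/8\le|\xi|\le8M$, and integration by parts in $x$ gives $\|\psi''(D/M)m\|_{L^2}\lesssim cM^{-n/2}$. We cut $e$, with new cost $\lesssim c$.

\emph{Step 4: conclusion.} When all edges have been treated, the product of the remaining costs is
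\[
\lesssim\prod_{v\ne o}\jb{\eta_v}^{n/2}\prod_\lambda2^{\Theta_\lambda/2}.
\]
Each factor at $o$ is bounded in $L^\infty$ by a constant times the product of its own costs. At least one factor comes from an edge of the spanning tree. This one obeys the same bound in $L^2(\R^n)$, by \eqref{cost} or by Lemma \ref{lem:wkb}(1). Averaging over the remaining $k_j$ finishes the proof.
\end{proof}

\section{Stochastic Cauchy problems for semilinear equations}\label{sec:stoch}

\subsection{Stochastic integration and mild solutions}
We work on a filtered probability space satisfying the usual conditions. Following \cite{DQ}, write $\Xi(dt,x)=\sum_ae_a(x)\,dB^a(t)$, where the $B^a$ are independent Brownian motions and the $e_a$ are real, with
\[
\sum_ae_a(x)e_a(y)=\Gamma(x-y),\qquad\Gamma(x)=\int e^{ix\cdot\xi}\mathfrak m(\xi)\,d\xi
\]
in the sense of distributions. The stochastic integral is an isometry into $L^2(\Omega)$ from the Hilbert space $\mathcal P_0$ of predictable integrands, whose norm is given by
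\[
\|g\|_0^2=\E\int_0^T\!\!\int|\hat g(s,\xi)|^2\mathfrak m(\xi)\,d\xi\,ds.
\]

\begin{assumption}\label{ass}
The data $g_0,g_1$ are real and belong to $H^k(\R^n)$ for all $k$. The functions $\gamma,\sigma$ are real, smooth, bounded with all their derivatives, and vanish for $x$ outside a compact set.
\end{assumption}

We fix a real $\chi\in C_0^\infty$ equal to $1$ on this compact set. Let $v_0$ solve $Lv_0=0$ with data $g_0,g_1$. Let $\Lambda(t,s,x,y)$ and $\Lambda_N(t,s,x,y)$ be the kernels of $E(t,s)$ and $E_N(t,s)$. The mild form of \eqref{cp} is
\begin{equation}\label{mild}
\begin{aligned}
u(t,x)=v_0(t,x)&+\int_0^t\!\!\int\Lambda(t,s,x,y)\gamma(s,y,u(s,y))\,dy\,ds\\
&+\int_0^t\!\!\int\Lambda(t,s,x,y)\sigma(s,y,u(s,y))\,\Xi(ds,y)\,dy.
\end{aligned}
\end{equation}
For $\beta/2<\varsigma\le1$, condition \eqref{noise} gives
\begin{equation}\label{HS}
\sum_a\|Ze_a\|_{H^{-\varsigma}}^2\lesssim\|Z\|_{L^2}^2\sup_\eta\int\jb{\xi+\eta}^{-2\varsigma}\mathfrak m(\xi)\,d\xi\lesssim\|Z\|_{L^2}^2.
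\end{equation}
As in \cite{Pe}, Picard iteration then yields a unique predictable solution $u\in C([0,T];L^2(\Omega;L^2(\R^n)))$ of \eqref{mild}, the function-valued solution. Our final main theorem says that it is a random-field solution.

\begin{theorem}\label{thm:main}
Let $n\ge3$, let $L$ be as in \eqref{L}, and suppose that \eqref{noise} and Assumption \ref{ass} hold. Consider either of the following cases:
\begin{itemize}
\item[(A)] $\sigma$ does not depend on $u$, $\beta<2$, and $\theta_0=1-\beta/2$;
\item[(M)] $\beta<7/4$, and $\theta_0=\min(1-\beta/2,\,7/4-\beta)$.
\end{itemize}
For every $\theta\in(0,\theta_0)$ there are constants $T'>0$, $C$ and a stopping time $\tau\le T'$ with the following properties.
\begin{enumerate}
\item $\P(\tau<t)\le C_pt^p$ for all $t\le T'$ and $p\geq1$. In particular, $\tau>0$ almost surely.
\item On $\{t<\tau\}$, $u$ has a version with $\|u\|_{C^\theta([0,\tau)\times\R^n)}\le C$ almost surely.
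\item For every $(t,x)\in[0,T']\times\R^n$, the series
\[
\sum_N1_{\{s\le t\wedge\tau\}}\Lambda_N(t,s,x,y)\sigma(s,y,u(s,y))
\]
converges in $\mathcal P_0$, and \eqref{mild} holds at $(t,x)$ almost surely on $\{t<\tau\}$. Here both integrals are the sums of their dyadic pieces.
\end{enumerate}
\end{theorem}

Uniqueness is inherited from the function-valued solution. For the proof we fix $\theta$ and put
\[
\epsilon=(\theta_0-\theta)/16,\qquad r=2n.
\]
Until the last step, $\Xi$ is replaced by the spatially smooth noise $\psi_1(D/K)\Xi$, with $K$ dyadic. Its spectral density satisfies \eqref{noise} uniformly in $K$, and no constant below depends on $K$.

\subsection{Iterated stochastic integrals}
Let $\ft$ be a finite rooted tree. Give each vertex $v$ a dyadic frequency $N_v\ge2$ and a mark, $\gamma$ or $\sigma$. Give it also a predictable coefficient $f_v(s,x)$, supported where $\chi=1$. In case (A), vertices marked $\sigma$ must have no children. Define recursively
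\begin{equation}\label{iter}
Y_v(t)=\int_0^tE_{N_v}(t,s)\Big[f_v(s)\prod_{w\text{ child of }v}Y_w(s)\;d\mathcal Z_v(s)\Big],
\end{equation}
where $d\mathcal Z_v=ds$ for the mark $\gamma$ and $d\mathcal Z_v=\Xi(ds,\cdot)$ for the mark $\sigma$. Let $Y$ and $N$ be the process and the frequency at the root, and put $|\ft|=\prod_vN_v$. Since $E_N(s,s)=0$, the derivative $\partial_tY$ is obtained by replacing $E_N$ with $\partial_tE_N$ at the root.

\begin{proposition}\label{prop:iter}
Suppose that $\|f_v(s)\|_{C^r}\le c_v$, with deterministic $c_v$. There is $T'>0$, depending on $\ft$ only through its number of vertices, such that for $t\le T'$ and $4\le p<\infty$
\[
\|Y(t)\|_{L^p(\Omega\times\R^n)}+N^{-1}\|\partial_tY(t)\|_{L^p(\Omega\times\R^n)}\le C_p\,t^{1/2}N^{-\theta}|\ft|^{-4\epsilon}\prod_vc_v.
\]
The constant does not depend on the frequencies.
\end{proposition}

\begin{proof}
The two terms are treated in the same way, so we consider $Y$.

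\emph{Step 1: reduction to a graph.} By Fourier inversion,
\[
f_v(s,x)=\chi(x)\int e^{i\eta_v\cdot x}\jb{\eta_v}^{-r}\phi_v(s,\eta_v)\,d\eta_v,
\]
with predictable scalars $|\phi_v|\lesssim c_v$. We have $r>3n/2$. By the stochastic Fubini theorem and Minkowski's inequality, we may thus fix the $\eta_v$ and allow an additional factor $\prod_v\jb{\eta_v}^{n/2}$ in the bound.

By It\^o's product formula, a product of iterated integrals is a sum of iterated integrals. The time variables are interlaced in all possible ways, and two stochastic differentials from different factors may be merged, according to $dB^adB^b=\delta_{ab}\,ds$. This holds for deterministic kernels which are products of functions of one time variable, and extends to smooth kernels by approximation.

Hence $Y(t,x)$ is a finite sum of iterated integrals over simplices $t>s_1>\dots>s_m>0$. In each of them, some $\sigma$-vertices are matched in couples, and \emph{no vertex is matched with one of its descendants}. The integrand is the product of the $\phi_v$ and of a deterministic kernel $\mathcal K(s;x)$. This kernel takes values in a tensor power of $\ell^2$, with one factor for each unmatched $\sigma$-vertex.

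Starting from $s_1$, apply to each integral Minkowski's inequality and, if it is stochastic, the Burkholder--Davis--Gundy inequality in a Hilbert space. At each step we bound the $\phi_v$ evaluated at that time by $Cc_v$. The norm of the iterated integral in $L^p(\Omega\times\R^n)$ is then
\[
\lesssim t^{1/2}\prod_vc_v\;\sup_s\big\|\,|\mathcal K(s;\cdot)|^2\big\|_{L^{p/2}}^{1/2}.
\]

The function $|\mathcal K(s;x)|^2$ is an integral over a graph $\cG$. Two copies of $\ft$ hang from a new root $o$, placed at $x$. The edge above a vertex $v$ carries $E_{N_v}$, and we call it a \emph{wave edge}. \emph{Noise edges}, which carry $\Gamma$, join matched vertices, and join each unmatched $\sigma$-vertex to its copy. Each vertex meets at most one noise edge.

Decompose each $\Gamma$ dyadically. The low frequency part is an absolutely convergent superposition of plane waves with $|\xi|\le2$. We absorb these in the $\eta_v$ and remove the edge. The part of frequency $N'\ge2$ is $(N')^{\beta-n}$ times the kernel of a propagator of length zero. So Theorem \ref{thm:graph} applies.

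Suppose that $\cG_\lambda$ has $2w$ wave edges and $z$ noise edges, and write $\ell=\ell_\lambda$, $\Theta=\Theta_\lambda$. Apart from the factors in $\eta_v$, the contribution to $|\mathcal K|^2$ is bounded in $L^{p/2}$ by $C\prod_\lambda2^{\mathcal E_\lambda}$, where
\begin{equation}\label{expo}
\begin{aligned}
\mathcal E_\lambda&=-2w+(\beta-n)z+n\ell+\Theta/2\\
&=-2w+\beta\ell+\Theta/2-(n-\beta)d,\qquad d:=z-\ell.
\end{aligned}
\end{equation}

\emph{Step 2: power counting.} The wave edges of $\cG_\lambda$ form a forest on the set of all vertices. Adding $d\ge0$ suitable noise edges turns it into a spanning forest of $\cG_\lambda$.

Each component of the wave forest has a top vertex, and its other vertices are descendants of the top. A noise edge at a top vertex must therefore leave the component. At most $2d$ components are joined to another one, and exactly $2w$ vertices are not tops. Counting the ends of the noise edges gives $2z\le2w+2d$, that is,
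\[
\ell\le w.
\]
Since $\Theta\le\lfloor\ell/2\rfloor$ and $n-\beta\ge1$, we obtain
\[
\mathcal E_\lambda\le-(2-\beta)w+\tfrac12\lfloor w/2\rfloor-d.
\]
For $w=1$ this is $-(2-\beta)-d$, and for $w\ge2$ it is at most $-(7/4-\beta)w-d$. In case (M), and in case (A) with $\beta\le3/2$, it follows that
\begin{equation}\label{count}
\mathcal E_\lambda\le-\theta_0\max(w,2)\,1_{\{w\ge1\}}-d/2.
\end{equation}

Consider case (A) with $\beta>3/2$. Write $2w=W_\gamma+W_\sigma$, according to the mark of the lower vertex of the wave edge. The count above now gives $2\ell\le W_\sigma$.

A $\sigma$-vertex has degree at most two, so every theta graph contains two vertices not marked $\sigma$. No two such vertices are connected by the $W_\sigma$ edges alone. The spanning forest has $W_\gamma+d$ further edges, and each merges at most two classes of such vertices. Therefore $\Theta\le W_\gamma+d$. By \eqref{expo},
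\[
\mathcal E_\lambda\le-(1-\beta/2)W_\sigma-W_\gamma/2-d/2\le-2\theta_0w-d/2,
\]
so \eqref{count} holds again.

Since $z\le w+d$, \eqref{count} implies
\[
\mathcal E_\lambda\le-2\theta\,1_{\{w\ge1\}}-8\epsilon(w+z).
\]
We have $w\ge1$ for $\lambda\le N$. So $\prod_\lambda2^{\mathcal E_\lambda}$ is at most $N^{-2\theta}|\ft|^{-8\epsilon}$ times the product of the noise frequencies raised to the power $-8\epsilon$. We sum over the noise frequencies and take the square root.
\end{proof}

\subsection{Random-field solutions}
We first reduce a smooth nonlinearity to a polynomial of fixed degree, at the price of a small loss in its coefficients.

\begin{lemma}\label{lem:taylor}
Let $F$ be $\gamma$ or $\sigma$. Let $u=\sum_{N\le K}u_N$, with real $u_N$ such that $\hat u_N$ is supported in $\{|\xi|\le2N\}$ for $N\ge2$. There is $m_0$, depending only on $\epsilon$ and $r$, such that
\[
F(t,x,u)=\sum_{m=0}^{m_0}\ \sum_{2\le N_1,\dots,N_m\le K}f^F_{N_1,\dots,N_m}\,u_{N_1}\cdots u_{N_m}.
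\]
The coefficients are smooth functions of $t$, $x$ and the values $u_N(x)$, and are supported where $\chi=1$. If $\|u_1\|_{C^r}\lesssim1$ and $\|u_N\|_{L^\infty}\le N^{-\epsilon}$ for $N\ge2$, then
\[
\|f^F_{N_1,\dots,N_m}\|_{C^r}\lesssim(N_1\cdots N_m)^{\epsilon/4}.
\]
\end{lemma}

\begin{proof}
Put $S_R=\sum_{N\le R}u_N$, and omit $t,x$ from the notation. For $N\ge2$, let $R=N^{\epsilon/(4r)}$ and $z_\vartheta=S_{N/2}-S_R+\vartheta u_N$. Then
\[
F(u)=F(u_1)+\sum_{N\ge2}u_N\int_0^1F'(S_R+z_\vartheta)\,d\vartheta.
\]
Under the stated bounds, Bernstein's inequality gives $\|S_R\|_{C^k}\lesssim R^k$ and $\|z_\vartheta\|_{C^k}\lesssim N^kR^{-\epsilon}$ for $k\le r$.

Expand $F'$ at $S_R$ to order $m_0-1$. The polynomial part gives monomials with $N_1=N$. Their coefficients are bounded multiples of $F^{(m)}(S_R)$, whose $C^r$ norm is $\lesssim R^r=N^{\epsilon/4}$. The remainder has $C^r$ norm $\lesssim N^rR^{-m_0\epsilon}\le N^{-1}$, if $m_0$ is large. The coefficient with $m=0$ is $F(u_1)$ plus the sum of the remainders.
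\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: approximation and trees.} Let $u^K$ solve \eqref{mild} with the smoothed noise and with $E$ replaced by $\sum_{N\le K}E_N$. Then $u^K=\sum_{N\le K}u_N$, where $u_N$ is the contribution of $E_N$ and $u_1$ also contains $v_0$. We omit the index $K$ from $u_N$.

Consider trees as in the previous subsection, with frequencies at most $K$ and at most $m_0$ children per vertex. We now also allow unmarked leaves, called \emph{terminals}. At a terminal of frequency $N$ we put $Y_v=u_N$. At a vertex marked $F$ we use \eqref{iter}, with the coefficient of Lemma \ref{lem:taylor} indexed by the frequencies of its children. Let $u_\ft$ be the resulting process at the root. By the equation and Lemma \ref{lem:taylor},
\begin{equation}\label{one}
u_N=\sum_\ft u_\ft,\qquad N\ge2,
\end{equation}
where the sum is over the trees with a marked root of frequency $N$ whose children are all terminals.

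Fix an integer $h\ge4r/\epsilon$. Choose $T'$ so that Proposition \ref{prop:iter} applies to all trees of height at most $2h$. There are finitely many shapes of such trees. Write $[\,\cdot\,]_t$ for the norm of $C^\theta([0,t]\times\R^n)$.

Let $\tau_K$ be the minimum of $T'$ and of the first time $t$ at which either $\|u_1-v_0\|_{C^\theta([0,t];C^r)}\ge1$, or
\begin{equation}\label{stop}
[u_\ft]_t\ge|\ft|^{-\epsilon}\quad\text{for some tree $\ft$ of height at most }h.
\end{equation}
Only finitely many quantities are involved. They are continuous in $t$ and vanish at $t=0$, because the processes vanish initially and have time derivatives in $L^p$ for all $p$. The trees consisting of one terminal are included in \eqref{stop}, so the bounds of Lemma \ref{lem:taylor} hold up to time $\tau_K$.

Let $\tilde u_\ft$ be obtained from $u_\ft$ by inserting $1_{\{s\le\tau_K\}}$ in its outermost integral. The two processes agree on $[0,\tau_K]$.

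\emph{Step 2: the main estimate.} We claim that, for $\ft$ of height at most $h$ and $p$ large,
\begin{equation}\label{boot}
\big\|[\tilde u_\ft]_t\big\|_{L^p(\Omega)}\le C_p\,t^{1/2}|\ft|^{-2\epsilon},\qquad t\le T'.
\end{equation}
Apply \eqref{one} repeatedly to the terminals of $\ft$, until all the remaining terminals have depth $2h$. This gives $\tilde u_\ft=\sum_{\ft'}\tilde u_{\ft'}$.

Fix $\ft'$, and let $\Pi_i$ be the product of its frequencies at depth $i$. Choose $i\in\{h+1,\dots,2h\}$ with $\Pi_i$ minimal. No vertex at these depths belongs to $\ft$. Hence
\[
\Pi_i^{\,r}\le(|\ft'|/|\ft|)^{r/h}\le(|\ft'|/|\ft|)^{\epsilon/4}.
\]
A subtree $\mathfrak s$ rooted at depth $i$ has height less than $h$. If its root has frequency $N'$, then \eqref{stop} and Bernstein's inequality give
\[
\|u_{\mathfrak s}(s)\|_{C^r}\lesssim(N')^r|\mathfrak s|^{-\epsilon},\qquad s\le\tau_K.
\]
Absorb each such $u_{\mathfrak s}$ in the coefficient of its parent. Multiply all coefficients by $1_{\{s\le\tau_K\}}$, which does not change $\tilde u_{\ft'}$.

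The vertices of depth less than $i$ now form a tree $\ft''$ without terminals. It contains the vertices of $\ft$, and its coefficients obey deterministic bounds. Let $N$ be the frequency of the root. Proposition \ref{prop:iter} bounds $\tilde u_{\ft'}(t)$ and $N^{-1}\partial_t\tilde u_{\ft'}(t)$ in $L^p(\Omega\times\R^n)$ by a constant times
\[
t^{1/2}N^{-\theta}\,|\ft''|^{-4\epsilon}\,|\ft'|^{\epsilon/4}\,\Pi_i^{\,r}\Big(\frac{|\ft'|}{|\ft''|}\Big)^{-\epsilon}
\le t^{1/2}N^{-\theta}|\ft|^{-3\epsilon}\Big(\frac{|\ft'|}{|\ft|}\Big)^{-\epsilon/2}.
\]
The last factor is summable over $\ft'$, since the frequencies are dyadic and there are finitely many shapes.

If $Y(0)=0$ and $\hat Y$ is supported in $\{|\xi|\le2N\}$, the inequalities of Morrey and Bernstein give, for $p$ large,
\[
[Y]_t\lesssim N^{\theta+(n+1)/p}\big(\|Y\|_{L^p([0,t]\times\R^n)}+N^{-1}\|\partial_tY\|_{L^p([0,t]\times\R^n)}\big).
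\]
Taking $(n+1)/p\le\epsilon$, we obtain \eqref{boot}.

Since $\partial_tE_1$ is smoothing, \eqref{HS} gives $\|\partial_t(u_1-v_0)(t)\|_{L^p(\Omega;H^k)}\lesssim t^{1/2}$ for all $k$. If $\tau_K<t\le T'$, one of the thresholds defining $\tau_K$ is reached before time $t$. By Markov's inequality and \eqref{boot},
\begin{equation}\label{prob}
\P(\tau_K<t)\le C_pt^{p/2}\Big(1+\sum_\ft|\ft|^{-\epsilon p}\Big)\le C_p't^{p/2}.
\end{equation}
Moreover $[u^K]_{\tau_K}\le C$, by the definition of $\tau_K$.

\emph{Step 3: passage to the limit.} We use \eqref{HS} with $\varsigma<1$, dominated convergence and Gronwall's lemma. They show that $u^K\to u$ in $C([0,T];L^2(\Omega;L^2))$. Likewise, each dyadic piece converges in $C([0,T];L^2(\Omega;H^k))$ for all $k$. We pass to a subsequence along which all these errors are summable. At each fixed time the convergence is then almost sure.

By weak compactness and Mazur's lemma, there are convex combinations
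\[
\pi_k(s)=\sum_{K\ge k}c_{kK}1_{\{s\le\tau_K\}}
\]
which converge almost surely, for every rational $s$, to a limit $\pi(s)$. This limit is adapted and nonincreasing. Define the stopping time
\[
\tau=T'\wedge\inf\{s\in\mathbb Q_+:\pi(s)<1/2\}.
\]
By \eqref{prob}, $\E(1-\pi(s))\le C_p's^{p/2}$ for $s\le T'$. This gives (1).

If $s<\tau$, then $s\le\tau_K$ for infinitely many $K$, and these $u^K$ satisfy $[u^K]_s\le C$. By the Arzel\`a--Ascoli theorem they converge locally uniformly on $[0,s]\times\R^n$, the limit being determined by the values of $u$ at rational times. This proves (2). In the same way, on $\{t<\tau\}$ the dyadic pieces of $u(t)$ with $N\ge2$ are bounded by $N^{-\epsilon}$. Their series thus converges uniformly, and the sum of all the pieces is the continuous version of $u(t)$.

Finally, fix $(t,x)$ and $N\ge2$. For the approximate problem, the stochastic part of $u_N(t,x)$, stopped at $\tau_K$, is the sum of the $\tilde u_\ft(t,x)$ over the trees in \eqref{one} with root marked $\sigma$. By \eqref{boot} and the It\^o isometry,
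\[
\E\int_0^t1_{\{s\le\tau_K\}}q_K(s)\,ds\lesssim N^{-4\epsilon},
\]
where $q_K$ is the density of the quadratic variation of the unstopped integral. As $K\to\infty$, $q_K$ converges in $L^1([0,t]\times\Omega)$ to the corresponding density for \eqref{mild}. Also $1_{\{s<\tau\}}\le2\liminf_k\pi_k(s)$. Fatou's lemma gives
\[
\big\|1_{\{s\le t\wedge\tau\}}\Lambda_N(t,s,x,y)\sigma(s,y,u(s,y))\big\|_0\lesssim N^{-2\epsilon}.
\]
So the series in (3) converges in $\mathcal P_0$, and the series of its stochastic integrals converges almost surely. By subtraction, the series of the drift terms converges almost surely on $\{t<\tau\}$, and \eqref{mild} holds there.
\end{proof}

\begin{remark}
The bound for $\|u\|_{L^\infty}$ before $\tau$ does not depend on $\gamma$ and $\sigma$. By truncation, their growth in $u$ is therefore irrelevant, and polynomial nonlinearities are allowed. By finite speed of propagation, the conditions at spatial infinity can also be dropped, if the conclusion is required only for $x$ in a given bounded set. In this local form the theorem applies to operators \eqref{L} with polynomially bounded coefficients.
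\end{remark}

\begin{remark}
Strict hyperbolicity enters only through Proposition \ref{prop:fio}(3). Consider a product $L_1\cdots L_q$ of operators like \eqref{L}, with principal parts $\partial_t^2-c_i(t)^2\sum a_{jk}(x)\partial_{x_j}\partial_{x_k}$ and smooth $c_i>0$. Its roots $\pm c_i(t)H$ may cross arbitrarily. By Egorov's theorem, its fundamental solution is a sum of iterated time integrals of operators $U(t')Q$, with $|t'|\lesssim T$ and $Q\in\Op(S^{-q})$. Theorem \ref{thm:graph} is uniform in the lengths. So the proof of Theorem \ref{thm:main} applies, with the same ranges of $\beta$ and $\theta$, to these weakly hyperbolic operators with variable multiplicities.
\end{remark}

\end{document}
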